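# Spin-glass clusters that percolate at the spin-glass transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The clusters commonly used for Ising spin glasses start to percolate well inside the paramagnetic phase in three and more dimensions. We remove this defect by letting two equilibrium replicas share their link variables on a zero-density family of nested shells. Their Houdayer and Chayes–Machta–Redner clusters still flip freely, and we prove that their percolation temperature equals the spin-glass temperature. This holds in every dimension $d\ge2$, with no assumption on the nature of the ordered phase. A translation-invariant version has only finite clusters wherever the model is weakly mixing. We also construct a rejection-free multi-replica update whose percolation probability is exactly the Edwards–Anderson order parameter.

**Keywords:** spin glasses, percolation, cluster algorithms, replicas, quenched disorder

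## 1 Introduction

In an Ising ferromagnet, magnetic order is the same thing as percolation of the Fortuin–Kasteleyn–Coniglio–Klein (FKCK) clusters [1, 2]. These clusters can also be flipped independently of one another, which gives the Swendsen–Wang and Wolff algorithms [3, 4]. Frustration leaves the second property intact but destroys the first.

The review by Münster and Weigel [5] collects the numerical evidence. The three-dimensional $\pm J$ model orders at $T_{\rm SG}\approx1.10$, while its FKCK clusters percolate at $T\approx3.93$. Clusters built from two independent replicas do not close the gap. Houdayer clusters [6] percolate already at infinite temperature, Chayes–Machta–Redner (CMR) clusters [7] at $T\approx3.85$, and two-replica FK clusters at $T\approx1.77$ [8]. The review asks whether one can construct clusters that percolate at, or very close to, the spin-glass transition. It suggests multi-replica overlaps as a possible route.

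Exact coincidence is known in mean-field settings, namely for two-replica FK clusters on the Bethe lattice [9] and in the Sherrington–Kirkpatrick model [8]. On $\mathbb Z^d$, absence of CMR percolation excludes order [10], but the converse is false. Pei proved that CMR clusters percolate at temperatures with finite spin-glass susceptibility, for $7\le d\le12$ and for large $d$ [11].

Recent work has therefore concentrated on a finer signature of order, a density difference between two large clusters [8, 11, 12]. Gandolfi, Newman and Stein proved such a characterization for signed FK clusters, under hypotheses on the uniqueness of infinite clusters and the existence of densities [13]. The obstacles facing FKCK-type schemes in frustrated models are analyzed in [14].

Here we answer the question of [5] affirmatively, with plain percolation as the criterion. Section 2 shows that freely flipping clusters must percolate in the ordered phase. Section 3 constructs connected, nearest-neighbor overlap clusters that have this property and are finite above $T_{\rm SG}$. Theorem 2 is the main result. Section 4 gives a multi-replica update that attains the lower bound of Section 2.

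Several ingredients come from earlier work. The flips are those of [6, 7]. Treating a block of bonds as one effective interaction goes back to [15, 16], and domain-wall free energies are the classical probe of spin-glass order [17]. Section 4 realizes with replicas the maximal coupling of Griffeath and Goldstein [18]. To our knowledge, the pinning construction, the matching rule and the resulting equivalences are new.

## 2 Spin clusters

We consider the Edwards–Anderson (EA) model on $\mathbb Z^d$, $d\ge2$,
$$
\mathcal H=-\sum_e J_e\sigma_e ,
$$
where $\sigma_e=\sigma_x\sigma_y$ is the *link variable* of the nearest-neighbor bond $e=xy$. The couplings are independent and identically distributed, and their law is not a point mass. This includes the bimodal and Gaussian cases. Throughout, $0<\beta<\infty$.

We write $\mu$ for an infinite-volume Gibbs state and $\langle\cdot\rangle$ for its expectation. The symbols $P$ and $E$ also include any auxiliary randomness, at fixed couplings. An overbar denotes the disorder average. For standard facts on Gibbs states we refer to [19].

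Let $o$ be the origin, and define the cube $\Lambda_r=\{|x|_\infty<r\}$ and the *shell* $S_r=\{|x|_\infty=r\}$. Every shell is connected, since $d\ge2$. Let $\mu_r^\eta$ be the Gibbs distribution in $\Lambda_r$ with boundary condition $\eta$ on $S_r$. Set
$$
m_r=\langle\sigma_o\mid\sigma\text{ outside }\Lambda_r\rangle,\qquad M(r)=\langle|m_r|\rangle .
$$
The function $M$ is the point-to-set correlation [20].

By reverse martingale convergence, $m_r$ tends to the magnetization $m_\infty$ of $o$ in the pure state containing $\sigma$. Moreover, $M(r)$ decreases to $M(\infty)=\langle|m_\infty|\rangle$. For a translation-covariant family of states, the EA order parameter is
$$
q_{\rm EA}=\overline{\langle m_\infty^2\rangle}\le\overline{M(\infty)} .
$$

We call $\beta$ *paramagnetic* if, for almost all $J$, every Gibbs state has $\langle\sigma_x\rangle=0$ at every site. Otherwise we call $\beta$ *ordered*. The condition on $J$ is equivalent to $\max_\eta|\mu_r^\eta(\sigma_x)|\to0$ for all $x$. It is thus measurable and translation invariant, and has probability zero or one. We define $T_{\rm SG}$ as the supremum of the ordered temperatures, or zero if there are none.

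The following lemma uses a local change of couplings. A related argument for periodic limits appears in [11].

**Lemma 1.** *If $\beta$ is paramagnetic, then for almost all $J$ every Gibbs state is invariant under $\sigma\to-\sigma$.*

*Proof.* Take countably many independent copies of the couplings. Almost surely each bond $e$ has a value $J'_e\ne J_e$ in some copy. There are countably many ways of substituting values from the copies on finitely many bonds, and each produces couplings with the law of $J$. Almost surely, therefore, none of these coupling configurations admits a non-zero magnetization.

Let $\mu$ be a Gibbs state for $J$, let $F$ be a finite set of bonds, and put $t_e=\tanh[\beta(J_e'-J_e)]\neq0$. Reweighting $\mu$ by $\prod_{e\in F}(1+t_e\sigma_e)$ gives a Gibbs state for the couplings substituted on $F$. Hence
$$
\Big\langle\sigma_x\prod_{e\in F}(1+t_e\sigma_e)\Big\rangle=0 .
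$$
Induction on $|F|$ gives $\langle\sigma_x\prod_{e\in F}\sigma_e\rangle=0$. Every product of an odd number of spins has this form, because the lattice is connected. ∎

We next isolate the property that makes clusters useful. For a set of sites $A$, let $\partial A$ be the set of bonds leaving $A$. A *cluster representation* of $\mu$ is a random set $\omega$ of occupied bonds, coupled to $\sigma\sim\mu$, with the following property.

> For every finite $A$, the joint law of $(\sigma,\omega)$, restricted to the event that all bonds of $\partial A$ are vacant, is invariant under reversing the spins in $A$.

Finite clusters can then be flipped independently, as in the Swendsen–Wang algorithm. If there is at most one infinite cluster, flipping a finite cluster also gives the familiar identity
$$
\langle\sigma_x\sigma_y\rangle=E[\sigma_x\sigma_y;\ x\leftrightarrow y].\tag{1}
$$
The FKCK, Houdayer and blue CMR clusters are all examples.

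**Proposition 1.** *Suppose that $\sigma$ and $\sigma'$ both have law $\mu$. Let $G$ be an event on which $\sigma'_o=-\sigma_o$ and $\sigma'=\sigma$ outside $\Lambda_r$. Then $1-P(G)\ge M(r)$. In particular, every cluster representation satisfies*
$$
P(o\leftrightarrow S_r)\ge M(r),\qquad P(o\leftrightarrow\infty)\ge M(\infty).\tag{2}
$$

*Proof.* The function $f=\sigma_o\,\mathrm{sgn}(m_r)$ has mean $M(r)$. The sum $f(\sigma)+f(\sigma')$ vanishes on $G$ and is at most $2$ elsewhere. Taking expectations proves the first claim. For (2), obtain $\sigma'$ by flipping the cluster of $o$ whenever it is contained in $\Lambda_r$, and then let $r\to\infty$. ∎

Freely flipping clusters therefore always percolate in the ordered phase. The task is to keep them finite above $T_{\rm SG}$.

## 3 Overlap clusters

Fix a set $\mathcal B$ of *pinned* bonds, and let $\mathcal L$ be the $\sigma$-field generated by their link variables. Draw $\sigma$ from $\mu$. Then draw $\tau$ from $\mu$ conditioned on
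$$
\tau_e=\sigma_e\quad\text{for all }e\in\mathcal B .
$$
Both replicas have the unmodified equilibrium law $\mu$, and they are independent given $\mathcal L$. The overlap $q_x=\sigma_x\tau_x$ is constant along pinned bonds.

We use either of two occupation rules.

* **Houdayer:** occupy $xy$ if $q_x=q_y$.
* **CMR:** occupy all pinned bonds. Independently occupy each other bond that is satisfied in both replicas, with probability $1-e^{-4\beta|J_e|}$.

Under both rules the pinned bonds are occupied and $q$ is constant on clusters. For $\mathcal B=\emptyset$ they give the usual clusters. All results of this section hold for both rules.

**Lemma 2.** *For every $\mathcal B$ and every finite $A$, the law of $(\sigma,\tau,\omega)$ restricted to $\{\partial A\text{ vacant}\}$ is invariant under reversing both replicas in $A$. In particular, $\omega$ is a cluster representation of $\mu$.*

*Proof.* If $\partial A$ contains a pinned bond, the event is empty. Otherwise, reversing $A$ changes no pinned link. Write $\sigma^A$ for the reversed configuration. The Gibbs identity
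$$
\langle f(\sigma^A)\rangle=\Big\langle f(\sigma)\prod_{e\in\partial A}e^{-2\beta J_e\sigma_e}\Big\rangle
$$
then also holds conditionally on $\mathcal L$.

By conditional independence, reversing both replicas multiplies the weight of $(\sigma,\tau)$ by $\prod_{e\in\partial A}e^{-2\beta J_ez_e}$, where $z_e=\sigma_e+\tau_e$. It sends $z_e$ to $-z_e$ on $\partial A$ and leaves all other $z_e$ unchanged.

An unpinned bond is vacant with probability $v_e(z_e)$. Here $v_e(z)=\mathbf 1\{z=0\}$ for the Houdayer rule and $v_e(z)=\min(1,e^{-2\beta J_ez})$ for the CMR rule. In both cases
$$
e^{-2\beta J_ez}\,v_e(-z)=v_e(z),
$$
so the joint weight is unchanged. ∎

We now pin shells, by which we mean all bonds with both ends in the shell. An *annulus* consists of two concentric shells, of radii $r<r'$, together with the sites between them. For notation we center it at $o$. We call it *clean* if both shells are pinned and every pinned bond with an end in $\Lambda_{r'}$ lies in the closed inner cube $\Lambda_r\cup S_r$.

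Let $p^\eta(\zeta)$ be the probability under $\mu^\eta_{r'}$ of the pattern $\zeta$ on $S_r$. When $\zeta$ and $\eta$ are the restrictions of $\sigma$ to the two shells, define
$$
\Delta F=\frac1\beta\ln\frac{p^\eta(\zeta)}{p^\eta(-\zeta)} .\tag{3}
$$
This is the free-energy cost of reversing the inner shell, that is, of inserting a domain wall into the annulus. Since $p^{-\eta}(\zeta)=p^\eta(-\zeta)$, it changes sign when either $\zeta$ or $\eta$ is reversed.

A sequence of annuli is *nested* if the closed outer cube of each lies in the closed inner cube of the next, and these cubes exhaust $\mathbb Z^d$.

**Theorem 1.** *Fix any couplings and any Gibbs state. Suppose that $\mathcal B$ admits a nested sequence of clean annuli, with domain-wall free energies $\Delta F_n$, and put*
$$
W=\sum_n e^{-\beta|\Delta F_n|}.
$$
*Almost surely there is at most one infinite cluster, and there is none if $W=\infty$. If the outer shell of each annulus is the inner shell of the next, then almost surely there is an infinite cluster if and only if $W<\infty$.*

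*Proof.* An infinite cluster meets all but finitely many of the shells, and each shell lies in a single cluster. This proves uniqueness.

Choose sites $u_n$ and $v_n$ on the inner and outer shells of annulus $n$, and set $s_n=\sigma_{u_n}\sigma_{v_n}$. Let $\mathcal G_n$ be generated by the spins outside the open outer cube and the link variables in the closed inner cube. Cleanness gives $\mathcal L\subset\mathcal G_n$. Nesting shows that $s_k$ is $\mathcal G_n$-measurable for $k\ne n$.

Given $\mathcal G_n$, the spins in the closed inner cube are known up to a common sign. Their law given the inner shell is covariant under spin reversal. The two signs therefore have probabilities in the ratio $p^\eta(\zeta):p^\eta(-\zeta)$, and
$$
c_n:=E[s_n\mid\mathcal G_n]=s_n\tanh(\beta\Delta F_n/2).\tag{4}
$$
The right side is even in $\zeta$ and even in $\eta$. As the shells are connected, it is a function of pinned links, so $c_n$ is $\mathcal L$-measurable.

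Successive conditioning on the $\mathcal G_n$ now gives
$$
E\Big[\prod_{n\in K}s_n\,\Big|\,\mathcal L\Big]=\prod_{n\in K}c_n
$$
for every finite $K$. Thus, given $\mathcal L$, the $s_n$ are independent with means $c_n$. The corresponding variables for $\tau$ form a conditionally independent copy. The events $\{q_{u_n}\neq q_{v_n}\}$ are therefore conditionally independent, with probabilities $(1-c_n^2)/2$. By (4),
$$
e^{-\beta|\Delta F_n|}\le 1-c_n^2\le4e^{-\beta|\Delta F_n|}.\tag{5}
$$

If $W=\infty$, the second Borel–Cantelli lemma shows that infinitely many annuli have opposite overlaps on their two shells. No cluster crosses such an annulus, so all clusters are finite.

For the converse, let $D_n$ be the event that the two shells of annulus $n$ lie in different clusters. On $D_n$ the cluster of the inner shell is finite. Flipping it preserves the pinned links and reverses $s_n$. Lemma 2 gives $E[s_n;D_n\mid\mathcal L]=0$, and hence
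$$
P(D_n\mid\mathcal L)\le1-|c_n|\le1-c_n^2 .
$$
If $W<\infty$, then (5) and the first Borel–Cantelli lemma show that only finitely many $D_n$ occur. When consecutive annuli share a shell, all large shells then belong to one infinite cluster. ∎

Percolation of these clusters is thus equivalent to a growing domain-wall stiffness. It remains to choose the radii so that the stiffness grows only in the presence of order. For this we use the worst-case influence of a boundary reversal,
$$
a_{r,r'}=\max_\eta\ \frac12\sum_\zeta\big|p^\eta(\zeta)-p^{\eta}(-\zeta)\big| .
$$
By (3) and (4), $|c_n|=|p^\eta(\zeta)-p^\eta(-\zeta)|/[p^\eta(\zeta)+p^\eta(-\zeta)]$. Averaging over $\zeta$ and pairing $\zeta$ with $-\zeta$ gives
$$
\langle|c_n|\rangle\le a_{r,r'}\tag{6}
$$
in every Gibbs state, where $r,r'$ are the radii of annulus $n$.

**Theorem 2.** *Let $I$ be a countable union of compact sets of paramagnetic inverse temperatures, for example the interval $0<\beta<1/T_{\rm SG}$. There are radii $r_1<r_2<\dots$, depending only on $d$, the coupling law and $I$, such that the set $\mathcal B$ of bonds in the shells $S_{r_n}$ has density zero and the following hold.*

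*(a) For each $\beta\in I$ and almost all $J$, all clusters are almost surely finite in every Gibbs state.*

*(b) For every $\beta$ and $J$, there is almost surely exactly one infinite cluster in each pure state that has a non-zero local magnetization. At an ordered $\beta$, such a state exists for almost all $J$.*

*Consequently, when $I$ contains $(0,1/T_{\rm SG})$, the supremum of the temperatures at which the clusters percolate in some Gibbs state is exactly $T_{\rm SG}$.*

*Proof.* Fix $r$. On $\Lambda_{r'}$, a Gibbs distribution of a larger cube is a mixture of the measures $\mu^\eta_{r'}$. By convexity, $a_{r,r'}$ is non-increasing in $r'$.

At a paramagnetic $\beta$ it tends to zero for almost all $J$. Otherwise the maximizing boundary conditions would produce, along a subsequence, a Gibbs state whose marginal on $S_r$ is not reversal invariant. This is excluded by Lemma 1.

For each $J$, the quantity $a_{r,r'}$ is continuous in $\beta$ and bounded by one. Hence $\overline{a_{r,r'}}$ is continuous in $\beta$ and decreases to zero at every point of $I$ as $r'\to\infty$. By Dini's theorem the convergence is uniform on compact subsets of $I$.

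Write $I$ as an increasing union of compact sets $I_n$. Starting from $r_1=1$, choose $r_{n+1}\ge2r_n$ such that
$$
\overline{a_{r_n,r_{n+1}}}\le2^{-n}\quad\text{for all }\beta\in I_n .
$$
The shells have density zero, and consecutive shells bound clean, nested annuli.

For $\beta\in I$ we have $\sum_na_{r_n,r_{n+1}}<\infty$ for almost all $J$. By (6), $c_n\to0$ almost surely in every Gibbs state. Then $W=\infty$ by (5), and Theorem 1 gives (a).

For (b), suppose that $\mu$ is pure and $\langle\sigma_x\rangle\ne0$. Lemma 2 and Proposition 1, centered at $x$, show that an infinite cluster has positive probability. By Theorem 1 this event coincides almost surely with $\{W<\infty\}$. The latter is a tail event of $\sigma$, so it has probability one. Finally, a Gibbs state with non-zero magnetization has a pure component with non-zero magnetization. ∎

The shells of Theorem 2 single out a center. This is natural for a Wolff-type update, where they are centered on a randomly chosen seed. They can also be spread homogeneously over the lattice, at the price of a hypothesis on how fast boundary influence decays.

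**Theorem 3.** *Let $0<\varepsilon<1$, and let $w(L)$ be positive integers with $w(L)/L\to0$. There is a random set $\mathcal B$ with translation-invariant law and density at most $\varepsilon$, independent of $J$ and $\beta$, such that the following hold almost surely in $\mathcal B$.*

*(a) In every Gibbs state there is at most one infinite cluster, and $P(o\leftrightarrow\infty)\ge M(\infty)$. For translation-covariant states, the averaged percolation probability is therefore at least $q_{\rm EA}$.*

*(b) At every $\beta$ with $\overline{a_{L-w(L),L}}\to0$, for almost all $J$, all clusters are almost surely finite in every Gibbs state.*

*Proof.* Set $L_0=1$. Choose $L_n$ recursively so that, with $w_n=w(L_n)$,
$$
d\,(w_n+2L_{n-1}+1)/L_n\le\varepsilon2^{-n}.\tag{7}
$$
At level $n$, tile $\mathbb Z^d$ by closed cubes of radius $L_n$. Shift the tiling uniformly at random, independently for different levels. Each tile contains a concentric annulus with radii $L_n-w_n$ and $L_n$. Keep this annulus if its tile meets no annulus of a higher level, whether kept or not. Pin both shells of every kept annulus.

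The law of $\mathcal B$ is translation invariant. Kept annuli are pairwise disjoint. A bond with both ends off an annulus lies entirely inside or entirely outside it, so all kept annuli are clean.

Let $H_n$ be the event that the closed cube of radius $2L_{n-1}$ about $o$ lies in the open inner cube of the level-$n$ tile containing $o$. A union bound over the $d$ coordinates and (7) show that $H_n$ fails with probability at most $\varepsilon2^{-n}$. In particular, $o$ belongs to some annulus with probability at most $\varepsilon$, which gives the density bound.

Almost surely $H_n$ holds for all large $n$. The level-$n$ tile containing $o$ lies within distance $2L_n$ of $o$. For large $n$ it therefore meets no higher-level annulus, and its own annulus is kept. These annuli form a nested sequence. Theorem 1, Lemma 2 and Proposition 1 now give (a).

Let $a_n$ be the boundary influence for the $n$th annulus of this sequence. The tilings are independent of $J$, so the hypothesis of (b) says that the mean of $a_n$ tends to zero. By Fatou's lemma, $\liminf a_n=0$ almost surely. In any Gibbs state, (6) and Fatou's lemma then give $\liminf|c_n|=0$ almost surely. Hence $W=\infty$, and Theorem 1 applies. ∎

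The hypothesis of (b) follows from the usual weak mixing in expectation [21]. That condition gives $\overline{a_{r,L}}\le CL^\kappa e^{-(L-r)/\ell}$ for some finite $C,\kappa,\ell$. The single choice $w(L)=\lceil\sqrt L\,\rceil$ therefore works at all weakly mixing temperatures. If the model is weakly mixing for all $T>T_{\rm SG}$, the homogeneous clusters also percolate exactly at $T_{\rm SG}$.

## 4 Cluster updates

By Lemma 2, flipping any of the finite clusters above is a rejection-free move. We now turn to many replicas, as proposed in [5], and obtain equality in the second bound of (2).

The most direct generalization does not approach a positive $T_{\rm SG}$. Suppose that bonds may be occupied only if they are satisfied in all of $R$ independent replicas. Given its neighbors, a spin $\sigma_x$ takes a prescribed value with probability at most
$$
g_x=\big[1+e^{-2\beta\sum_y|J_{xy}|}\big]^{-1}<1 .
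$$
A self-avoiding path of $2n$ bonds contains at least $n$ sites of the even sublattice. These spins are conditionally independent and involve disjoint sets of couplings. The mean number of occupied paths of this length from $o$ is thus at most $[(2d)^2\,\overline{g_o^R}]^n$. Since $\overline{g_o^R}\to0$ and $g_o$ increases with $\beta$, the percolation temperature tends to zero as $R\to\infty$.

We use the additional replicas differently, as a pool from which to select a partner. Let $\sigma^1,\sigma^2,\dots$ be independent samples of $\mu$, carrying independent uniform labels. Fix batch sizes $R_1,R_2,\dots$, each dividing the next. Initially all replicas are unmatched. Step $r=1,2,\dots$ is as follows.

1. Divide the replicas into consecutive batches of size $R_r$.
2. Within each batch, group the unmatched replicas by their pattern on $S_r$.
3. Within each group, list those with $\sigma_o=+1$ and those with $\sigma_o=-1$ in order of their labels. Match the $k$th members of the two lists, as long as both exist.

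The rule involves neither $J$ nor $\beta$. Let $\rho$ be the step at which replica 1 is matched. Define $\sigma'$ by replacing its spins in $\Lambda_\rho$ with those of its partner. The partners agree on $S_\rho$, so the flipped set is a finite union of their Houdayer clusters, and it contains $o$. If $\rho=\infty$, we set $\sigma'=\sigma^1$ and say that the cluster is infinite.

**Theorem 4.** *For any couplings and any Gibbs state, the move $\sigma^1\to\sigma'$ satisfies detailed balance with respect to $\mu$, and*
$$
M(r)\le P(\rho>r)\le M(r)+2\big(2^{|S_r|}/R_r\big)^{1/2}.\tag{8}
$$

*Proof.* Stop the matching after step $n$ and consider the first batch of size $R_n$. A replica matched at step $j$ is inspected only on $\Lambda_j\cup S_j$. Exchanging the spins outside $\Lambda_j$ between two partners matched at step $j$ therefore changes no decision of the rule.

By the Markov property, this exchange preserves $\mu\otimes\mu$ on the event that the two replicas agree on $S_j$. The matching has finitely many possible outcomes. Applying this observation to each outcome shows that the exchange, performed for one matched pair or for all of them, preserves the joint law.

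Let $\Phi$ be the exchange for all pairs; it is an involution. Let $\pi(a)$ be the partner of $a$, with $\pi(a)=a$ if $a$ is unmatched. The update of replica $a$ is $\tilde\sigma^a=(\Phi\sigma)^{\pi(a)}$. Under $\Phi$, the pair $(\sigma^a,\tilde\sigma^a)$ becomes $(\tilde\sigma^{\pi(a)},\sigma^{\pi(a)})$. Hence, for bounded $g$,
$$
E\sum_ag(\sigma^a,\tilde\sigma^a)=E\sum_ag(\tilde\sigma^a,\sigma^a).
$$
All indices are equivalent under permutations that respect the batches. So $(\sigma^1,\tilde\sigma^1)$ has a symmetric law. As $n\to\infty$, $\tilde\sigma^1$ eventually equals $\sigma'$, which proves detailed balance. The lower bound in (8) is then Proposition 1 with $G=\{\rho\le r\}$.

For the upper bound, consider the first batch at step $r$ and write $R=R_r$. For a pattern $\eta$ on $S_r$, of probability $p_\eta$, put
$$
X_\eta=\sum_a\sigma^a_o\,\mathbf 1\{\sigma^a=\eta\text{ on }S_r\}.
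$$
Let $Y_\eta$ be the part of this sum that comes from replicas matched before step $r$. Exactly $\sum_\eta|X_\eta-Y_\eta|$ replicas remain unmatched after step $r$.

The terms of $X_\eta$ are independent, so
$$
E|X_\eta|\le Rp_\eta|m_r(\eta)|+(Rp_\eta)^{1/2}.
$$
A pair $\{a,b\}$ matched before step $r$ contributes to $Y_\eta$ the term
$$
\sigma^a_o\big(\mathbf 1\{\sigma^a=\eta\text{ on }S_r\}-\mathbf 1\{\sigma^b=\eta\text{ on }S_r\}\big).
$$
The exchange for this pair reverses its term and leaves all other terms unchanged. Distinct terms are therefore orthogonal. Their squares sum to at most the number of replicas with pattern $\eta$. Thus $EY_\eta^2\le Rp_\eta$.

Summing over $\eta$ and using the equivalence of the indices gives
$$
P(\rho>r)\le M(r)+2R^{-1/2}\sum_\eta p_\eta^{1/2}.
$$
The Cauchy–Schwarz inequality bounds the last sum by $2^{|S_r|/2}$. ∎

With $R_r=16^{|S_r|}$ the error in (8) vanishes as $r\to\infty$, and $P(\rho=\infty)=M(\infty)$. By Proposition 1, no move that preserves $\mu$ reverses $\sigma_o$ through a finite change with higher probability. With a fixed number $R$ of replicas, (8) shows that $P(\rho=\infty)\to M(\infty)$ as $R\to\infty$.

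To obtain a move for the overlap, replace each replica by a couple $(\sigma^a,\tau^a)$ of independent replicas, and replace $\sigma_o$ by $q_o$. The proofs of the first claim of Proposition 1 and of Theorem 4 use only the Markov property and the fact that the observable is $\pm1$. They therefore apply unchanged.

The number of patterns becomes $4^{|S_r|}$. The conditional mean of $q_o$ is the product of two independent copies of $m_r$, so $M(r)$ becomes $M(r)^2$. With the same batch sizes we obtain
$$
M(r)^2\le P(\rho>r)\le M(r)^2+2^{1-|S_r|}.
$$
In a pure state, $M(\infty)=|\langle\sigma_o\rangle|$. For a translation-covariant family of pure states it follows that
$$
\overline{P(\rho=\infty)}=\overline{\langle\sigma_o\rangle^2}=q_{\rm EA}.\tag{9}
$$
This is the spin-glass counterpart of the ferromagnetic identity between percolation probability and magnetization.

## 5 Discussion

Frustration does not prevent a one-to-one correspondence between ordering and simple percolation in finite dimensions. Independent replicas can support two infinite clusters of opposite overlap in the paramagnetic phase. Pinned shells rule out this coexistence, while keeping both replicas in equilibrium and preserving free flips and identity (1). A single infinite cluster remains possible, and by Theorem 2 it first appears at $T_{\rm SG}$. The matching rule goes further and reproduces the order parameter itself, so by (9) its percolation exponent is the order-parameter exponent whenever the latter exists.

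These results have definite limits. They identify two transition temperatures, and do not show that $T_{\rm SG}>0$ in any given dimension. The unconditional Theorem 2 uses concentric shells whose radii are not explicit. The homogeneous clusters of Theorem 3 are proved finite only under a decay hypothesis. The flipped sets of Theorem 4 need not be connected, and our bound on the required number of replicas is exponential in the area of the shell. We make no claim about the efficiency of any of these updates.

Several questions remain. Can the hypothesis of Theorem 3 be removed for the EA model? Is there a homogeneous cluster representation with finite mean cluster size throughout the paramagnetic phase? Finally, the pinned ensemble is easy to simulate, since each shell can be updated as one rigid block. It would be useful to learn how closely a few shells locate the three-dimensional transition in practice.
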